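\documentclass[11pt,a4paper,oneside]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{ques}{Question}

\begin{document}
\title{Flatness of the Algebra of Approximable Operators\\ without Automatic Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract.} G.~A.~Willis proved that a Banach space $E$ has the approximation property if and only if the algebra of approximable operators on $E\oplus C_1$ is right flat, and if and only if that algebra is right universally flat. A short proof is given. In one direction an elementary factorization is applied twice, and in the other a trace is evaluated on rank one operators. The proof also establishes Wodzicki's factorization property $(\Phi)$, which answers a question of Willis, and it allows $C_1$ to be replaced by any of Johnson's spaces $C_p$.

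\section*{Introduction}

The subject of this note is a homological characterization of the approximation property. For a Banach space $X$, write $\mathcal{B}(X)$ for the algebra of bounded operators on $X$ and $\mathcal{F}(X)$ for the norm closure of the finite rank operators. The operator $x\mapsto g(x)y$ is written $y\otimes g$. Recall that $X$ has the \emph{approximation property} if, on each compact set, the identity is a uniform limit of finite rank operators.

Theorem 1 below is due to Willis \cite[theorem 1]{Wi}.\footnote{Numbering and comparisons refer to the arXiv text of \cite{Wi}, which contains the only earlier proof I have seen.} His proof of flatness passes a linear relation to a limit. For that he shows that right multipliers on $\mathcal{F}(X)$ are automatically continuous, either by using separating spaces or by factoring null sequences. His proof of the converse takes a compact, non-approximable operator on an auxiliary space, represents that space as a quotient of $\ell_1$, and uses the approximability of compact operators defined on $\ell_1$. None of these steps occurs here. The only results quoted in the proof of theorem 1 are the equational criterion for flatness, the Hahn--Banach theorem, and the fact that a compact set lies in the closed convex hull of a null sequence.

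The material which follows the proof of theorem 1 records what else the method gives, including the left-handed theorem, and is not needed for that proof.

\section*{Some Homological Background}

Let $B$ be an algebra and $B^\#$ be $B$ with a unit adjoined. A right $B$-module $M$ is \emph{flat} if the functor $M\otimes_B-$ is exact. By the equational criterion \cite[I.2.11, corollary 1]{Bo}, this happens exactly when, for every finite relation $\sum_k m_kb_k=0$ with $m_k\in M$ and $b_k\in B^\#$, there are finitely many $a_j\in M$ and $c_{jk}\in B^\#$ such that
$$
m_k=\sum_j a_jc_{jk}\quad\text{for all }k
\qquad\text{and}\qquad
\sum_k c_{jk}b_k=0\quad\text{for all }j.
$$
(In \cite{Wi} the criterion is written with $B$ in place of $B^\#$. The proofs below are valid on either reading.) An algebra $A$ is \emph{right flat} if it is a flat right $A$-module, and \emph{right universally flat} if it is a flat right $B$-module for every algebra $B$ containing it as a right ideal. The left-handed notions are defined symmetrically.

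Universal flatness was studied by M.~Wodzicki in \cite{Wo2}. It implies H-unitality, and hence excision in cyclic homology \cite{Wo1}. Wodzicki deduced it from a triple factorization property $(\Phi)$, see also \cite{SW}: any $a_1,\dots,a_n$ in $A$ can be written as $a_k=cdb_k$, with $c,d,b_k$ in $A$, in such a way that $d$ and $cd$ have the same right annihilator in $A$. Banach algebras with a bounded left approximate identity have this property, but $\mathcal{F}(X)$ has such an identity only when $X$ has the bounded approximation property. Whether $(\Phi)$ holds for the flat algebras of theorem 1 was left open in \cite[question 1]{Wi}. We shall see that it does, and shall include Wodzicki's short deduction of flatness in the proof.

\section*{A Factorization Lemma}

Fix a sequence $(G_i)$ of non-zero finite dimensional spaces which is dense, for the Banach--Mazur distance, in each dimension, and in which each term is repeated infinitely often. The space $C_p$ of W.~B.~Johnson \cite{Jo1} is the $\ell_p$-sum of the $G_i$, by which we mean the $c_0$-sum when $p=\infty$. From now on
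$$X=E\oplus C_p\qquad\text{and}\qquad A=\mathcal{F}(X),$$
where $X$ has the sum norm, and $A^\#$ is identified with the span of $A$ and $I$ in $\mathcal{B}(X)$. The projections of $C_p$ onto $G_1\oplus\dots\oplus G_N$ are contractions which tend pointwise to the identity. Hence $X$ has the approximation property if and only if $E$ does.

Given finite dimensional spaces $H_1,H_2,\dots$, match them with distinct summands $G_i$ at distance less than $2$. This yields operators $J_m:H_m\to X$ and $P_m:X\to H_m$ with
\begin{equation}\label{blocks}
\|J_m\|,\ \|P_m\|\le 2,\qquad P_mJ_m=I_{H_m},\qquad P_lJ_m=0\quad(l\ne m).
\end{equation}

The two series in the next proof come from Johnson's factorization \cite{Jo1}, and are used in \cite{Wi} as well. What matters here is that they preserve kernels.

\begin{lemma}
Suppose that $X$ has the approximation property, and let $T_1,\dots,T_n$ belong to $A$. Then there are $V,R_1,\dots,R_n$ in $A$ such that $T_k=VR_k$ and $\ker R_k=\ker T_k$ for each $k$.
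\end{lemma}

\begin{proof}
As the $T_k$ are compact, there are finite rank operators $F_m$ with $\|T_k-F_mT_k\|\le4^{-m}$ for all $k$ and all $m\ge1$. Put $F_0=0$ and $D_m=F_m-F_{m-1}$, so that $T_k=\sum_m D_mT_k$ and $\|D_mT_k\|=O(4^{-m})$. Apply \eqref{blocks} to the subspaces $H_m=D_mX$ of $X$, and set
$$
V=\sum_m 2^{-m}P_m,\qquad R_k=\sum_m 2^mJ_mD_mT_k .
$$
These are absolutely convergent series of finite rank operators, and $VR_k=\sum_mD_mT_k=T_k$. This identity gives $\ker R_k\subseteq\ker T_k$, and the formula for $R_k$ gives the opposite inclusion.
\end{proof}

\section*{Right Universal Flatness of $\mathcal{F}(E\oplus C_p)$}

To recover the approximation property we use Grothendieck's trace criterion \cite{Gr}, see \cite[theorem 1.e.4]{LT}. It says that \emph{a Banach space $Y$ has the approximation property provided that $\sum_nf_n(x_n)=0$ for all sequences $(x_n)$ in $Y$ and $(f_n)$ in $Y^*$ such that}
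\begin{equation}\label{trace}
x_n\to0,\qquad \sum_n\|f_n\|<\infty,\qquad \sum_nf_n(y)x_n=0\quad(y\in Y).
\end{equation}
For completeness, here is the reason. Fix $(x_n)$ in $c_0(Y)$. If $(f_n)\in\ell_1(Y^*)=c_0(Y)^*$ annihilates $(Fx_n)$ for every finite rank $F$, then taking $F=y\otimes g$ gives \eqref{trace}, and so $(f_n)$ annihilates $(x_n)$. By the Hahn--Banach theorem, a finite rank $F$ can be chosen with $\sup_n\|x_n-Fx_n\|$ as small as we please. This suffices, since each compact set lies in the closed convex hull of a null sequence \cite[proposition 1.e.2]{LT}.

\begin{thm}[Willis]
Let $E$ be any Banach space. These conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $E$ has the approximation property;
\item[\rm(ii)] $\mathcal{F}(E\oplus C_1)$ is right flat;
\item[\rm(iii)] $\mathcal{F}(E\oplus C_1)$ is right universally flat.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(iii). Let $A$ be a right ideal in $B$, and suppose that $\sum_kT_kb_k=0$ with $T_k\in A$ and $b_k\in B^\#$. Apply the lemma to the $T_k$, and then again to the single operator $V$ which it produces. This gives, in $A$,
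\begin{equation}\label{twice}
T_k=VR_k,\qquad V=UR,\qquad \ker R=\ker V.
\end{equation}
Since $A$ is a right ideal, $W=\sum_kR_kb_k$ lies in $A$, and so is an operator on $X$. Now $VW=\sum_kT_kb_k=0$, and therefore $RW=0$. Thus
$$
T_k=U(RR_k)\qquad\text{and}\qquad\sum_k(RR_k)b_k=0,
$$
as the equational criterion requires.

(iii)$\Rightarrow$(ii). Take $B=A$.

(ii)$\Rightarrow$(i). Let $(x_n)$ and $(f_n)$ satisfy \eqref{trace} with $Y=X=E\oplus C_1$. Choose unit vectors $e_n\in G_n$ and $e_n^*\in G_n^*$ with $e_n^*(e_n)=1$, and extend $e_n^*$ by zero on the other summands of $X$. Then $\sum_n|e_n^*(x)|\le\|x\|$ for all $x$, and so both series
$$
T=\sum_nx_n\otimes e_n^*,\qquad S=\sum_ne_n\otimes f_n
$$
converge in $A$. We have $Te_n=x_n$, whence $TS=0$ by \eqref{trace}. By flatness, $T$ is a finite sum $\sum_ja_jc_j$ with $a_j\in A$, $c_j\in A^\#$ and $c_jS=0$.

Define a bounded functional on $\mathcal{B}(X)$ by $\tau(a)=\sum_nf_n(ae_n)$. For $a=y\otimes g$,
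$$
\tau(ac_j)=\sum_nf_n(y)\,g(c_je_n)=g(c_jSy)=0 .
$$
By linearity and continuity, $\tau(ac_j)=0$ for every $a$ in $A$. Hence
$$\sum_nf_n(x_n)=\tau(T)=\sum_j\tau(a_jc_j)=0.$$
So $X$, and with it $E$, has the approximation property.
\end{proof}

In \cite{Wi} the last implication depends on the presence of a complemented copy of $\ell_1$. The proof above is easily freed from that requirement.

\begin{corollary}
Theorem 1 holds with $C_p$ in place of $C_1$, for $1\le p\le\infty$.
\end{corollary}

\begin{proof}
The assumption $p=1$ served only to find $T$ in $A$ and a bounded sequence $(e_n)$ with $Te_n=x_n$. In general, divide $\mathbb{N}$ into finite intervals $N_m$ with $\sum_m\max_{n\in N_m}\|x_n\|<\infty$, and apply \eqref{blocks} to $H_m=\ell_1(N_m)$. For $n\in N_m$ let $e_n$ be the image under $J_m$ of the unit vector indexed by $n$, and put $Tx=\sum_m\sum_{n\in N_m}(P_mx)_n\,x_n$.
\end{proof}

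\section*{Left Universal Flatness of $\mathcal{F}(E\oplus C_p)$}

Both halves of the argument can be transposed.

\begin{thm}
Let $X=E\oplus C_p$, where $E$ is any Banach space and $1\le p\le\infty$. These conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $X^*$ has the approximation property;
\item[\rm(ii)] $\mathcal{F}(X)$ is left flat;
\item[\rm(iii)] $\mathcal{F}(X)$ is left universally flat.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(iii). By Goldstine's theorem, each element of $X^{**}$ can be approximated by elements of $X$ uniformly on any compact subset of $X^*$. The finite rank operators supplied by (i) may therefore be taken to be adjoints. Given $T_1,\dots,T_n$ in $A$, the $T_k^*$ are compact, and so there are finite rank operators $F_m$ on $X$ with $\|T_k-T_kF_m\|\le4^{-m}$. Define $D_m$ as in the lemma and write $D_m=\bar D_mq_m$, where $q_m$ is the quotient map onto $H_m=X/\ker D_m$. Then $\|T_k\bar D_m\|=\|T_kD_m\|=O(4^{-m})$. Using \eqref{blocks}, define elements of $A$ by
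$$
V=\sum_m2^{-m}J_mq_m,\qquad R_k=\sum_m2^mT_k\bar D_mP_m .
$$
Then $T_k=R_kV$, and $WT_k=0$ implies $WR_k=0$ for $W\in A$. The same construction applied to $V$ gives $V=RU$, where $WV=0$ implies $WR=0$.

If $A$ is a left ideal in $B$ and $\sum_kb_kT_k=0$ with $b_k\in B^\#$, then $W=\sum_kb_kR_k$ lies in $A$ and $WV=0$. Hence $\sum_kb_k(R_kR)=0$ and $T_k=(R_kR)U$, which proves (iii). As before, (iii) implies (ii).

(ii)$\Rightarrow$(i). We check the trace criterion for $X^*$. Suppose that $f_n\to0$ in $X^*$, that $\xi_n\in X^{**}$ with $\sum_n\|\xi_n\|<\infty$, and that $\sum_n\xi_n(g)f_n=0$ for all $g\in X^*$. Divide $\mathbb{N}$ into finite intervals $N_m$ with $\sum_m\max_{n\in N_m}\|f_n\|<\infty$, and apply \eqref{blocks} to $H_m=\ell_\infty(N_m)$. Put $g_n(x)=(P_mx)_n$ for $n\in N_m$, so that $\|g_n\|\le2$, and set
$$
Tx=\sum_mJ_m\big((f_n(x))_{n\in N_m}\big),\qquad Sx=\sum_ng_n(x)\xi_n .
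$$
Then $T\in A$, $T^*g_n=f_n$ and $ST=0$. The operator $S$ maps $X$ into the closed span, $Z$, of the $\xi_n$. As $Z$ is separable, some sequence $(\phi_i)$ in the unit ball of $Z^*$ separates its points. With unit vectors $e_i\in G_i$, the operator $L=\sum_i2^{-i}e_i\otimes\phi_i:Z\to X$ is injective, and $LS\in A$.

Left flatness, applied to $(LS)T=0$, gives $T=\sum_jc_ja_j$ with $a_j\in A$, $c_j\in A^\#$ and $LSc_j=0$. Hence $Sc_j=0$. Put $\tau(a)=\sum_n\xi_n(a^*g_n)$. For $a=y\otimes g$ we have $\tau(c_ja)=(Sc_jy)(g)=0$, and so $\tau(c_ja)=0$ for all $a$ in $A$. Therefore $\sum_n\xi_n(f_n)=\tau(T)=0$.
\end{proof}

When $p>1$, the space $C_p^*$ is an $\ell_q$-sum of finite dimensional spaces with $q<\infty$, and so (i) says just that $E^*$ has the approximation property. Since the $L_1$-space $C[0,1]^*$ has that property too, replacing $E$ by $E\oplus C[0,1]$ gives \cite[theorem 2]{Wi} for these $p$. The summand $C[0,1]$ used there is seen to be unnecessary.

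The value $p=1$ has to be excluded from that statement in \cite{Wi}. Indeed, $C_1^*$ contains a complemented copy of the dual of every separable space \cite{Jo2}. Some separable space fails the approximation property \cite{En}, and then so does its dual \cite[theorem 1.e.7]{LT}. Thus $C_1^*$ fails it, and $\mathcal{F}(E\oplus C_1)$ is never left flat.

\section*{Remarks and an Open Question}

The factorization \eqref{twice} is available for any $T_1,\dots,T_n$ in $A$. It reads $T_k=URR_k$, where $R$ and $UR$ have the same kernel and hence the same right annihilator. So $\mathcal{F}(E\oplus C_p)$ satisfies $(\Phi)$ whenever $E$ has the approximation property, and the answer to \cite[question 1]{Wi} is yes.

The flatness considered here is purely algebraic. For earlier characterizations of the approximation property within the homology of Banach modules, see the work of Yu.~V.~Selivanov \cite{Se}.

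Both directions of the proof use the summand $C_p$, and so the following problem, which combines \cite[questions 2 and 3]{Wi}, is not settled by this note.

\begin{ques}
Is the approximation property for $E$ equivalent to right flatness, or to right universal flatness, of $\mathcal{F}(E)$ itself?
\end{ques}

The trace argument does show that right flatness of $\mathcal{F}(E)$ implies the approximation property whenever each null sequence in $E$ is the image of a bounded sequence under some element of $\mathcal{F}(E)$.

\end{document}
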